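```latex
\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathbf{D}}
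\newcommand{\tX}{\widetilde{X}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gdim}{gdim}

\title[Non-representability of a rational threefold]
{Categorical non-representability of a rational Moishezon threefold
and deformations of spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a smooth proper rational algebraic space of dimension three
such that every semiorthogonal decomposition of its derived category has a
component which embeds into the derived category of no curve and of no
surface. Thus, for Moishezon manifolds, rationality does not imply
categorical representability in codimension two, or even in codimension one.
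The obstruction comes from $1$-spherical objects of admissible subcategories:
they persist under deformations of the threefold, and they split Jacobians of
curves off the intermediate Jacobian. As an application, we find a
decomposition for the blow-up of $\bP^3$ along a smooth curve such that, in
every refinement, the intermediate Jacobian is carried by a component of
geometric dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a smooth proper complex variety, or more generally a smooth proper
algebraic space, and let $\D(V)$ be its bounded derived category of coherent
sheaves. The \emph{geometric dimension} $\gdim\cA$ of an admissible
subcategory $\cA\subset\D(V)$ is the least dimension of a smooth projective
variety whose derived category contains $\cA$ as an admissible subcategory
(Definition \ref{df:gdim}). Following Bernardara and Bolognesi \cite{BB12},
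we call $V$ \emph{categorically representable in dimension $m$}, or in
codimension $\dim V-m$, if $\D(V)$ has a semiorthogonal decomposition
(\emph{SOD}) all of whose components have geometric dimension at most $m$.

Blowing up a smooth center adds only components of geometric dimension at
most $\dim V-2$ \cite{Orl92}. This is the basis of the categorical approach
to rationality problems, whose central question is the following
(see \cite{BB12}, \cite{Kuz16} and \cite{AB17}).

\begin{question}\label{qu:main}
Is every smooth projective rational variety of dimension at least two
categorically representable in codimension two?
\end{question}

The answer is positive for surfaces. In dimension three there is evidence from
Fano threefolds \cite{BB12} and from conic bundles over minimal surfaces
\cite{BB13}. The converse implication is now known to fail in every dimension
at least four \cite{LZZ26}.

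The difficulty in Question \ref{qu:main} lies in blowing \emph{down}.
If SODs had the Jordan--H\"older property, representability would descend.
They do not, and Kuznetsov \cite{Kuz13} found a rational threefold with an
indecomposable component of geometric dimension greater than one. Further
failures of the Jordan--H\"older property, involving derived categories of
curves, were found by Alexeev and Kuznetsov \cite{AK25}. Such examples show
that \emph{some} SOD behaves badly. To disprove representability one has to
control \emph{all} SODs of a given category.

The purpose of this paper is to do so for one rational threefold, and thereby
to answer the analogue of Question \ref{qu:main} for smooth proper algebraic
spaces, that is, for compact Moishezon manifolds. Our threefold is not
projective, and it is not a scheme. \emph{We do not settle Question
\ref{qu:main} itself.} What follows is that a positive answer cannot be
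deduced from the blow-up formula and weak factorization alone, since both hold
for algebraic spaces.

Let $Q\subset\bP^3$ be a smooth quadric and $C\subset Q$ any smooth curve of
bidegree $(3,4)$, so that $g(C)=6$. Let $\tX$ be the blow-up of $\bP^3$ along
$C$. The strict transform of $Q$ can be contracted along the trisecant lines
of $C$, which gives a morphism
\[
 \pi\colon\tX\to X
\]
to a smooth proper algebraic space. It is the blow-up of a smooth rational
curve. This construction is classical; see \cite[Section 5.3]{Kol91}.

\begin{theorem}[$=$ Theorem \ref{th:main}]\label{th:main_intro}
Every SOD of $\D(X)$ has exactly one component with non-zero odd cohomology,
and this component has geometric dimension $3$. In particular, the rational
threefold $X$ is not categorically representable in codimension two, nor in
codimension one.
\end{theorem}

\noindent
Although the intermediate Jacobian of $X$ is the Jacobian of $C$, we obtain

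\begin{corollary}\label{cr:no_curve}
If $B$ is a smooth projective curve of positive genus, then there is no fully
faithful exact $\bC$-linear functor $\D(B)\to\D(X)$.
\end{corollary}

\noindent
There is also a consequence for projective varieties.

\begin{corollary}\label{cr:projective}
The smooth projective rational threefold $\tX$ has SODs
\[
 \D(\tX)=\langle \D(C),\cO,\cO(1),\cO(2),\cO(3)\rangle
        =\langle E_1,E_2,\cB\rangle
\]
with $E_1,E_2$ exceptional, such that in every refinement of the second one
the whole of $H^3(\tX,\bQ)$ belongs to a single component, of geometric
dimension $3$.
\end{corollary}

\noindent
Hence the Griffiths component of \cite{Kuz16} does not become independent of
the decomposition if one discards the components with trivial intermediate
Jacobian, even if one also discards all components which embed into surfaces.

The proof rests on three general results on rationally connected threefolds.
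We say that an object $a$ of an admissible subcategory $\cA$ is
\emph{$1$-spherical in $\cA$} if its self-extensions and its image under the
Serre functor of $\cA$ are those of a point on a curve. We call it
\emph{non-degenerate} if its infinitesimal Abel--Jacobi map is non-zero
(Definition \ref{df:spherical}).

\begin{theorem}[$=$ Propositions \ref{pr:deform}, \ref{pr:jacobian} and
\ref{pr:surface}]\label{th:general_intro}
Let $V$ be a smooth proper rationally connected algebraic space of dimension
three and $\cA\subset\D(V)$ an admissible subcategory.
\begin{enumerate}
\item If $\cA$ has a non-degenerate $1$-spherical object, then so does some
admissible subcategory of each nearby fiber in any smooth proper
one-parameter deformation of $V$.
\item If $V$ is projective and $\cA$ has a non-degenerate $1$-spherical
object, then the intermediate Jacobian of $V$ has the Jacobian of a curve of
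positive genus as a principally polarized factor.
\item If $V$ is projective, $\gdim\cA\le 2$, and the odd cohomology of $\cA$
has dimension greater than $4$, then $\cA$ has a non-degenerate $1$-spherical
object.
\end{enumerate}
\end{theorem}

Part (1) uses the deformation argument for SODs of Belmans, Okawa and Ricolfi
\cite{BOR}. Part (2) extends a theorem of Bernardara and Bolognesi
\cite{BB13}, who assume that the entire derived category of a curve is
embedded. We need only one object, and one object is easy to deform. Part (3)
uses the theorem of Kawatani and Okawa on canonical base loci \cite{KO15} and
Pirozhkov's strengthening \cite{Pir23} of their rigidity theorem.

In Section \ref{sc:X} we check that $X$ deforms to small resolutions of
quartic double solids with four nodes. The intermediate Jacobians of these are
known to be Prym varieties which are not Jacobians (see \cite{Cle83} and
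\cite{CPS19}). A similar passage from conic bundles to double solids is
familiar from twistor spaces \cite{KK92}. The pieces are put together in
Section \ref{sc:proof}.

\begin{conventions}
We work over $\bC$. Algebraic spaces other than moduli spaces are separated
and of finite type, and varieties are connected. A \emph{threefold} is a
smooth proper connected algebraic space of dimension three. All functors are
derived, and $\Phi_K$ is the Fourier--Mukai functor with kernel $K$.

If $V$ is a rationally connected threefold, then $h^{p,0}(V)=0$ for $p>0$.
Hence its odd rational cohomology is $H^3(V,\bQ)$, we have
$2h^{1,2}(V)=b_3(V)$, and $H^{p,q}(V)=0$ for $|p-q|\ge2$.

For a pointed smooth curve $(T,0)$, to \emph{shrink} $T$ means to replace it
by a connected affine \'etale neighborhood of $0$.
\end{conventions}

\section{Preliminaries}

\subsection{Contractions}

We use the following criterion of Moishezon, Artin, and Fujiki--Nakano
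(see \cite[Corollary 6.11]{Art70} and \cite{FN71}).

\begin{fact}\label{fc:contraction}
Let $Z$ be a smooth algebraic space and $G\subset Z$ a divisor which is a
projective bundle $G\to W$ over a smooth base. If $\cO_Z(G)$ restricts to
$\cO(-1)$ on the fibers, then $Z$ is the blow-up of a smooth algebraic space
$Z'$ along a copy of $W$, with exceptional divisor $G\to W$. The space $Z'$ is
unique.
\end{fact}

\begin{lemma}\label{lm:image}
In this situation, let $D\subset Z$ be a smooth divisor meeting $G$
transversally, and let $D'\subset Z'$ be its image.
\begin{enumerate}
\item If $D\cap G$ is a hyperplane subbundle of $G$, then $D'$ is smooth and
contains $W$, and $D$ is its blow-up along $W$.
\item If $D\cap G$ is the preimage of a smooth divisor $W_1\subset W$, then
$D'$ is smooth and $D$ is its blow-up along $W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pull-back $D+mG$ of $D'$ has degree zero on the fibers of $G$. So $m=1$ in
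case (1) and $m=0$ in case (2). Let $h$ be a local equation of $D'$. In case
(1), $h$ vanishes on $W$, and $dh$ cuts out $D\cap G$ in the projectivized
normal bundle $G$. In case (2), $h|_W$ is a reduced equation of $W_1$. In both
cases $dh$ vanishes nowhere on $D'\cap W$, and $D$ is the strict transform of
$D'$.
\end{proof}

\subsection{Admissible subcategories}\label{sc:admissible}

Let $V$ be smooth and proper and let $\cA\subset\D(V)$ be admissible.
Decomposing $\cO_\Delta$ with respect to the SOD
$\D(V\times V)=\langle\D(V)\boxtimes\cA^\perp,\D(V)\boxtimes\cA\rangle$,
we obtain a triangle
\begin{equation}\label{eq:kernels}
 P\to\cO_\Delta\to P',\qquad \RHom(P,P')=0,
\end{equation}
such that $\Phi_P$ and $\Phi_{P'}$ are the projections onto $\cA$ and
$\cA^\perp$ (see \cite{Kuz11}). The functor $\Phi_P$ is right adjoint to the
inclusion, so the Serre functor of $\cA$ is
\begin{equation}\label{eq:serre}
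 S_\cA=\Phi_P(-\otimes\omega_V)[\dim V].
\end{equation}

\begin{definition}\label{df:gdim}
We write $\gdim\cA\le m$ if there are a smooth projective variety $Y$ of
dimension at most $m$, an admissible subcategory $\cA'\subset\D(Y)$, and a
Fourier--Mukai functor $\D(Y)\to\D(V)$ which restricts to an equivalence
$\cA'\to\cA$.
\end{definition}

In other words, admissible subcategories are compared together with their dg
enhancements. For representability of threefolds in codimension two this
convention is immaterial; see Remark \ref{rm:enhancement}.

Suppose that $V$ is projective. Then $\Phi_P$ induces an idempotent
endomorphism of $H^*(V,\bQ)$. We denote its image by $H(\cA)$ and the odd part
of the image by $H^{\odd}(\cA)$. The following properties are standard (see
\cite[Section 5.2]{Huy06}, \cite{Kuz09} and \cite[Section 5]{Per22}).

\begin{fact}\label{fc:cohomology}
\begin{enumerate}
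\item Fourier--Mukai functors act compatibly on rational cohomology and on
topological $K$-theory. The action preserves the grading of $\bigoplus H^{p,q}$
by $p-q$, and adjoint functors induce adjoint maps for the Mukai pairings.
\item An SOD $\D(V)=\langle\cA_1,\dots,\cA_r\rangle$ induces a direct sum
decomposition of topological $K$-theory and the corresponding decomposition
$H^*(V,\bQ)=\bigoplus H(\cA_i)$. The latter is semiorthogonal for the Mukai
pairing.
\item An equivalence as in Definition \ref{df:gdim} induces an isometry
$H(\cA')\to H(\cA)$ which preserves the grading by $p-q$.
\end{enumerate}
\end{fact}

We will need three results on SODs of surfaces.

\begin{fact}\label{fc:sod}
Let $S$ be a smooth projective surface and $\D(S)=\langle\cB,\cA\rangle$ an
SOD.
\begin{enumerate}
\item \textup{(\cite[Theorem 3.1]{KO15})} All objects of $\cA$, or all objects
of $\cB$, are supported in the base locus of $|\omega_S|$.
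\item \textup{(\cite[Theorem 1.4]{Pir23})} If $f\colon S\to B$ is a surjective
morphism to a smooth curve of positive genus, then $\cA$ and $\cB$ are stable
under tensor product with $f^*\D(B)$.
\item \textup{(\cite[Theorem 5.6]{Kuz11})} In the situation of (2), let
$i\colon F\to S$ be a smooth fiber. Then there is an SOD
$\D(F)=\langle\cB_F,\cA_F\rangle$ with $i^*\cA\subset\cA_F$ and
$i^*\cB\subset\cB_F$.
\end{enumerate}
\end{fact}

\subsection{Intermediate Jacobians}

For a rationally connected projective threefold $V$, the Hodge structure
$H^3(V,\bZ)$ and the cup product define a principally polarized abelian
variety $J(V)$. On $H^3$ the Mukai pairing is a non-zero constant multiple of
the cup product.

\begin{fact}\label{fc:ppav}
\begin{enumerate}
\item \textup{(\cite[Section 3]{CG72})} A principally polarized abelian
variety is uniquely a product of indecomposable ones. The Jacobian of a smooth
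connected curve of positive genus is indecomposable. The indecomposable
factors of $J(V)$ which are not Jacobians are birational invariants of $V$.
\item \textup{(\cite{AM67})} The theta divisor of a Jacobian of dimension
$p\ge4$ has a singular locus of dimension at least $p-4$.
\item \textup{(\cite[Section 7]{Mum74})} Let $N$ be a smooth curve of genus
$g\ge7$ which is not hyperelliptic, trigonal or bielliptic. Then the theta
divisor $\Xi$ of the Prym variety of any connected \'etale double cover of $N$
satisfies $\dim\Sing\Xi\le g-6$.
\item \textup{(\cite{Bea77}, \cite{Sar82}; see the survey \cite{Pro18})}
Consider a conic over the function field of a smooth projective rational
surface. Suppose that its Brauer class is ramified exactly along a smooth
connected curve $N$, with residue the connected \'etale double cover
$N'\to N$. Then the conic is the generic fiber of a standard conic bundle $V$
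with discriminant $N$, and $J(V)$ is the Prym variety of $N'\to N$.
\end{enumerate}
\end{fact}

\section{Results for arbitrary rationally connected threefolds}

Throughout this section $V$ is a rationally connected threefold.

\subsection{Spherical objects and their deformations}

For $a\in\D(V)$ let $\At(a)\in\Ext^1(a,a\otimes\Omega_V^1)$ be the Atiyah
class, and put
\[
 \sigma_a\colon\Ext^1(a,a)\to H^2(V,\Omega^1_V),\qquad
 \sigma_a(\xi)=\tr(\At(a)\circ\xi).
\]

\begin{definition}\label{df:spherical}
Let $\cA\subset\D(V)$ be admissible. An object $a\in\cA$ is
\emph{$1$-spherical in $\cA$} if
\[
 \RHom(a,a)\simeq\bC\oplus\bC[-1]\quad\text{and}\quad S_\cA(a)\simeq a[1].
\]
It is \emph{non-degenerate} if moreover $\sigma_a\ne0$.
\end{definition}

\begin{remark}\label{rm:blowup}
Let $\rho\colon V'\to V$ be the blow-up of disjoint smooth rational curves.
Then $\rho^*$ identifies $\cA$ with an admissible subcategory of $\D(V')$,
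and $H^2(V,\Omega^1_V)$ with $H^2(V',\Omega^1_{V'})$. Atiyah classes and traces
commute with pull-back. Hence $a$ is a non-degenerate $1$-spherical object of
$\cA$ if and only if $\rho^*a$ is one of $\rho^*\cA$.
\end{remark}

\begin{lemma}\label{lm:AJ}
Suppose that $V$ is projective. Let $B$ be a smooth projective curve, let
$K\in\D(B\times V)$, and put $a_b=\Phi_K(\cO_b)$. Then the map
$H^1(B,\bQ)\to H^3(V,\bQ)$ induced by $\Phi_K$ takes integral classes to
integral classes. It is non-zero if and only if, for general $b\in B$, the
composition of the Kodaira--Spencer map $T_bB\to\Ext^1(a_b,a_b)$ with
$\sigma_{a_b}$ is non-zero.
\end{lemma}

\begin{proof}
Since $H^1(V,\bQ)=0$, the map is given by the K\"unneth component of
$\ch_2(K)$ in $H^1(B)\otimes H^3(V)$, and this is also the K\"unneth component
of $-c_2(K)$. The first assertion follows.

This component is $\gamma+\overline\gamma$ for some
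$\gamma\in H^0(B,\Omega^1_B)\otimes H^2(V,\Omega^1_V)$. In Hodge cohomology
$\ch_2(K)$ is a non-zero constant multiple of $\tr(\At(K)^2)$. Along
$\{b\}\times V$, the two components of $\At(K)$ are the Kodaira--Spencer class
and $\At(a_b)$. So the composition in question is a non-zero constant multiple
of the value of $\gamma$ at $b$.
\end{proof}

Let $\cX\to T$ be a smooth proper family of rationally connected threefolds
$X_t$ over a pointed smooth curve $(T,0)$. By a \emph{family of admissible
subcategories} we mean a triangle $\cP\to\cO_\Delta\to\cP'$ of perfect
complexes on $\cX\times_T\cX$ whose restriction to each fiber is the triangle
\eqref{eq:kernels} of an admissible subcategory $\cA_t\subset\D(X_t)$.

\begin{lemma}\label{lm:open}
Take a family of admissible subcategories and a perfect complex $\mathbf a$ on
$\cX$ with restrictions $a_t$. If $a_0$ is a non-degenerate $1$-spherical
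object of $\cA_0$, then $a_t$ is one of $\cA_t$ for all $t$ near $0$.
\end{lemma}

\begin{proof}
By properness and Nakayama's lemma, a perfect complex on $\cX$ which vanishes
on $X_0$ vanishes over a neighborhood of $0$. Applying this to
$\Phi_{\cP'}(\mathbf a)$, we get $a_t\in\cA_t$.

By semicontinuity, $\Ext^i(a_t,a_t)$ vanishes for $i\ne0,1$ and has dimension
at most one for $i=0,1$. Since $a_t\ne0$ near $0$ and $\chi(a_t,a_t)=0$, both
dimensions equal one. To justify $a_t\ne0$, note that the identity of
$\mathbf a$ lifts a generator of $\Hom(a_0,a_0)$. So the differential of a
minimal two-term free model of $\RHom(\mathbf a,\mathbf a)$ at $0$ is zero.

Put $\mathbf b=\Phi_\cP(\mathbf a\otimes\omega_{\cX/T})[2]$, so that
$b_t=S_{\cA_t}(a_t)[-1]$ by \eqref{eq:serre}. The space
$\Hom(a_t,b_t)\simeq\Ext^1(a_t,a_t)^\vee$ has constant dimension. By Grauert's
theorem, an isomorphism $a_0\to b_0$ extends to a morphism
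$\mathbf a\to\mathbf b$ over a neighborhood of $0$. Its cone vanishes on
$X_0$, and hence on the nearby fibers.

Finally, $h^{1,2}(X_t)$ is constant. The relative Atiyah class therefore
assembles the maps $\sigma_{a_t}$ into a morphism of vector bundles on $T$,
which is non-zero at $0$.
\end{proof}

\begin{proposition}\label{pr:deform}
Let $\cA_0\subset\D(X_0)$ be an admissible subcategory with a non-degenerate
$1$-spherical object $a_0$. After shrinking $T$, every $\D(X_t)$ has an
admissible subcategory with a non-degenerate $1$-spherical object.
\end{proposition}

\noindent
For families of schemes, the fact that $\cA_0$ deforms is proved in
\cite{BOR}. We give a version of the argument which applies to algebraic
spaces.

\begin{proof}
We may assume that $T$ is affine. The dg categories of perfect complexes on
$\cX$ and on $\cX\times_T\cX$ have classical generators (see
\cite[Derived Categories of Spaces]{Stacks}) and are smooth and proper over
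$T$. The same holds for their categories of arrows. By
\cite[Theorem 3.6 and Corollary 3.17]{TV07}, the objects of such a category
form a locally geometric derived stack, locally of finite presentation over
$T$, with tangent complex $\RHom(E,E)[1]$ at $E$. If a stack of this kind is
smooth over $T$ at a point above $0$, then a smooth atlas provides a section
through that point after shrinking $T$.

Let $\cM$ be the stack of morphisms $\cP\to\cO_\Delta$ with the fixed target
$\cO_\Delta$. It is the fiber product of the stack of arrows and $T$ over the
stack of objects. At the point given by the triangle \eqref{eq:kernels} of
$\cA_0$, its tangent complex over $T$ is
\[
 \operatorname{Cone}\bigl(\RHom(P,P)\to\RHom(P,\cO_\Delta)\bigr)
 \simeq\RHom(P,P')=0.
\]
So this triangle extends to a triangle $\cP\to\cO_\Delta\to\cP'$ on
$\cX\times_T\cX$.

Let $G$ be a classical generator on $\cX$; its restriction to each fiber is a
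classical generator. The perfect complex
$\RHom(\Phi_\cP(G),\Phi_{\cP'}(G))$ on $T$ vanishes at $0$, so we may assume
that it vanishes. Then the images of $\Phi_{\cP'_t}$ and $\Phi_{\cP_t}$
generate semiorthogonal thick subcategories of $\D(X_t)$, and the triangle of
kernels decomposes every object with respect to them. We have obtained a
family of admissible subcategories.

Since $\Ext^i(a_0,a_0)=0$ for $i\ge2$, the stack of perfect complexes on $\cX$
is smooth over $T$ at $a_0$. So $a_0$ extends to $\cX$ after shrinking $T$,
and Lemma \ref{lm:open} applies.
\end{proof}

\subsection{Jacobian factors from spherical objects}

\begin{proposition}\label{pr:jacobian}
Suppose that $V$ is projective and that an admissible subcategory
$\cA\subset\D(V)$ has a non-degenerate $1$-spherical object $a$. Then $J(V)$
has a principally polarized factor $J(B)$, where $B$ is a smooth projective
curve of positive genus.
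\end{proposition}

\begin{proof}
Simple complexes on $V$ without negative self-extensions form a
$\mathbb G_m$-gerbe over an algebraic space locally of finite type
(\cite{Ina02}, \cite{Lie06}). This space is smooth of dimension one at $a$.
Take an irreducible smooth neighborhood of $a$ and a dense affine open
subscheme $U$ of it. By Tsen's theorem there is a universal complex on
$U\times V$. Extend it to $K\in\D(B\times V)$, where $B$ is the smooth
compactification of $U$. Put $\Phi=\Phi_K$ and $a_b=\Phi(\cO_b)$.

We apply Lemma \ref{lm:open} to the constant family $(V,\cA)$ over an \'etale
chart at $a$, and use generic flatness. After making $U$ smaller, we may assume
the following.
\begin{itemize}
\item The objects $a_b$ with $b\in U$ are pairwise non-isomorphic
non-degenerate $1$-spherical objects of $\cA$.
\item The degree of the top non-zero cohomology sheaf of $a_b$ does not depend
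on $b\in U$.
\end{itemize}
The Kodaira--Spencer maps are isomorphisms on $U$. So $g(B)>0$ by Lemma
\ref{lm:AJ}. Moreover $\Phi$ induces isomorphisms
$\Ext^*(\cO_b,\cO_b)\to\Ext^*(a_b,a_b)$, since in degree one this map is the
Kodaira--Spencer map. Hence, for $b\in U$, the functor $\Phi$ is fully
faithful on complexes supported at $b$. The image $\cT_b\subset\cA$ of these
complexes is generated by $a_b$, and so it is preserved by $S_\cA^{\pm1}$.

Let $\Psi$ be the right adjoint of $\Phi$. We claim that
\begin{equation}\label{eq:unit}
 \Psi(a_b)|_U\simeq\cO_b\qquad\text{for all }b\in U.
\end{equation}
The unit $\cO_b\to\Psi(a_b)$ becomes an isomorphism under $\RHom(\cO_b,-)$, so
it is an isomorphism near $b$. In particular $\Psi(a_b)$ has finite support.
Suppose that the support contains a point $b'\in U$ other than $b$, and let
$F$ be the direct summand of $\Psi(a_b)$ supported at $b'$. The counit gives a
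triangle
\[
 \Phi(F)\to a_b\to c\to\Phi(F)[1]
\]
in $\cA$. Its first arrow becomes an isomorphism under $\RHom(a_{b'},-)$,
because both sides are identified with $\RHom(\cO_{b'},F)$. Thus
$c\in\cT_{b'}^\perp$, and Serre duality in $\cA$ gives
\[
 \Hom(c,\Phi(F)[1])\simeq\Hom(S_\cA^{-1}\Phi(F)[1],c)^\vee=0.
\]
(This use of the Serre functor goes back to Bridgeland \cite{Bri99}.)
So $\Phi(F)$ is a non-zero direct summand of the simple object $a_b$, and
$a_b\simeq\Phi(F)$. It follows that $\Hom(F,F)=\bC$. As $F$ is a direct sum of
shifted torsion sheaves, $F\simeq\cO_{b'}[j]$ for some $j$. Then
$a_b\simeq a_{b'}[j]$. Our choice of $U$ forces $j=0$ and $b=b'$, a
contradiction. This proves \eqref{eq:unit}.

Let $G\in\D(B\times B)$ be the kernel of $\Psi\circ\Phi$. By \eqref{eq:unit},
$G$ has rank zero and $c_1(G)$ is the class of the diagonal plus a combination
of fibers of the two projections. Therefore $\Psi\circ\Phi$ acts as the
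identity on $H^1(B,\bQ)$. By Fact \ref{fc:cohomology} (1) and Lemma
\ref{lm:AJ}, the functor $\Phi$ induces a morphism of Hodge structures
\[
 H^1(B,\bZ)(-1)\to H^3(V,\bZ)/\text{torsion}
\]
which preserves the cup products up to a global sign. Thus the principal
polarization of $J(V)$ pulls back to that of $J(B)$. A unimodular sublattice
is an orthogonal direct summand, so $J(B)$ is a factor of $J(V)$.
\end{proof}

\subsection{Subcategories of geometric dimension at most two}

\begin{lemma}\label{lm:small}
Let $S$ be a smooth projective surface and $\cB\subset\D(S)$ an admissible
subcategory all of whose objects are supported in a fixed curve $Z$. Then
$H(\cB)$ is contained in $\bigoplus_pH^{p,p}(S)$.
\end{lemma}

\begin{proof}
Let $P$ be the kernel of the projection onto $\cB$. The object $\Phi_P(\cO_x)$
is supported in $Z$ for every $x$, and it vanishes for $x\notin Z$. So $P$ is
supported in $Z\times Z$, and its Mukai vector is a combination of classes of
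subvarieties of $Z\times Z$. The two-dimensional ones are products of curves,
and they annihilate $H^{p,q}(S)$ for $p\ne q$. The others strictly raise the
cohomological degree. Hence the idempotent induced by $P$ is nilpotent on
$\bigoplus_{p\ne q}H^{p,q}(S)$, and so it vanishes there.
\end{proof}

\begin{proposition}\label{pr:surface}
Suppose that $V$ is projective. Let $\cA\subset\D(V)$ be an admissible
subcategory with $\gdim\cA\le2$ and $\dim H^{\odd}(\cA)>4$. Then $\cA$ has a
non-degenerate $1$-spherical object.
\end{proposition}

\begin{proof}
Take $Y$ as in Definition \ref{df:gdim}. After multiplying it by a projective
space, we may assume that it is a surface $S$. Write
$\D(S)=\langle\cB',\cA'\rangle$ with $\cA'\simeq\cA$. By Fact
\ref{fc:cohomology} (3), $H(\cA')$ has the following properties.
\begin{enumerate}
\item[(a)] Its odd part has dimension greater than $4$.
\item[(b)] It has no part with $p-q=2$.
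\item[(c)] Its odd part does not contain $H^3(S,\bQ)$.
\end{enumerate}
For (c), note that $H^3(S,\bQ)$ is non-zero by (a) and is isotropic for the
Mukai pairing. The polarized Hodge structure $H^3(V,\bQ)$ has no non-zero
isotropic Hodge substructure.

Suppose that $p_g(S)>0$. By Fact \ref{fc:sod} (1), one of $\cA'$ and $\cB'$ is
supported in a curve. By Lemma \ref{lm:small}, the first case contradicts (a).
In the second case $H^{2,0}(S)\subset H(\cA')\otimes\bC$, which contradicts
(b). Hence $p_g(S)=0$. By (a) we have $q(S)\ge2$, so $\chi(\cO_S)<0$. By the
classification of surfaces there is a morphism $f\colon S\to B$ with general
fiber $\bP^1$ onto a smooth curve of genus $q(S)$.

Fix a smooth fiber $F_0$ and apply Fact \ref{fc:sod} (2) and (3). An admissible
subcategory of $\D(\bP^1)$ is $0$, the whole category, or
$\langle\cO(j)\rangle$ for some $j$. If $\cA'_{F_0}=0$, then the support of a
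classical generator of $\cA'$ misses $F_0$. So $\cA'$ is supported in finitely
many fibers, which contradicts (a) by Lemma \ref{lm:small}. If $\cB'_{F_0}=0$,
the same argument gives $H^{\odd}(\cA')=H^{\odd}(S,\bQ)$, which contradicts
(c). Therefore
\[
 \cA'_{F_0}=\langle\cO(j)\rangle,\qquad\cB'_{F_0}=\langle\cO(j-1)\rangle.
\]

Since $f$ has a section, there are line bundles on $S$ of degrees $j$ and
$j-1$ on $F_0$. Let $G\in\cA'$ and $G'\in\cB'$ be their respective components.
Then $G|_{F_0}\simeq\cO(j)$ and $G'|_{F_0}\simeq\cO(j-1)$, so $G$ and $G'$ are
line bundles near $F_0$. For a general fiber $i\colon F=f^{-1}(b)\to S$ we
obtain
\[
 a_b:=G\otimes f^*\cO_b\simeq i_*\cO_F(j)\in\cA',\qquad
 G'\otimes f^*\cO_b\simeq i_*\cO_F(j-1)\in\cB'.
\]
The normal bundle of $F$ is trivial, so
$\RHom(a_b,a_b)\simeq\bC\oplus\bC[-1]$. By the exact sequence
\[
 0\to\cO_F(j-2)\to\cO_F(j-1)^{\oplus2}\to\cO_F(j)\to0,
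\]
the component in $\cA'$ of $a_b\otimes\omega_S\simeq i_*\cO_F(j-2)$ is
$a_b[-1]$. By \eqref{eq:serre} we get $S_{\cA'}(a_b)\simeq a_b[1]$. Thus $a_b$
is $1$-spherical in $\cA'$, and its image in $\D(V)$ is $1$-spherical in
$\cA$.

The functor $G\otimes f^*(-)\colon\D(B)\to\cA'$ sends $\alpha\in H^1(B,\bQ)$
to $f^*\alpha$ plus a class of degree three, because $G$ has rank one. So its
composition with $\cA'\simeq\cA\subset\D(V)$ is injective on $H^1(B,\bQ)$. By
Lemma \ref{lm:AJ}, the image of $a_b$ is non-degenerate for general $b$.
\end{proof}

\section{The threefold $X$ and its deformations}\label{sc:X}

\subsection{The threefold}

Let $\ell$ and $m$ denote lines of the two rulings of $Q$, labelled so that
$C\sim3\ell+4m$. Then $C\cdot m=3$ and $C\cdot\ell=4$. The strict transform
$\widetilde Q\subset\tX$ is isomorphic to $Q$, and its normal bundle is
\[
 \cO_Q(2\ell+2m-C)=\cO_Q(-\ell-2m).
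\]
This has degree $-1$ on $m$. By Fact \ref{fc:contraction}, contracting the
lines $m$ exhibits $\tX$ as the blow-up $\pi\colon\tX\to X$ of a threefold $X$
along a curve $\Gamma\simeq\bP^1$. By construction $X$ is rational, and
\begin{equation}\label{eq:H3}
 H^3(X,\bZ)\simeq H^3(\tX,\bZ)\simeq H^1(C,\bZ)(-1),\qquad J(\tX)\simeq J(C).
\end{equation}

\begin{remark}
Let $H$ be the hyperplane class and $E\subset\tX$ the exceptional divisor over
$C$. The group $\Pic X$ is generated by the effective class $L$ with
$\pi^*L=3H-E$, and $L\cdot\Gamma=-1$. So every non-zero effective divisor on
$X$ contains $\Gamma$. This shows that $X$ is not a scheme.
\end{remark}

\subsection{Quartic double solids with four nodes}

Let $\Sigma$ be the set of quartic forms on $\bP^3$ whose zero locus has
exactly four singular points, all of them nodes. Let
$\Sigma^\circ\subset\Sigma$ be the subset where the nodes are not coplanar.
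The next two lemmas are known (compare \cite{Cle83} and \cite{CPS19}). We
prove them in the form that we need.

\begin{lemma}\label{lm:dimension}
The set $\Sigma^\circ$ is irreducible of dimension $31$, and
$\dim(\Sigma\setminus\Sigma^\circ)\le30$.
\end{lemma}

\begin{proof}
Quartic forms make up a vector space of dimension $35$. Being singular at the
four coordinate points means the vanishing of $16$ coefficients. This gives the
first assertion, as $12+19=31$.

Suppose that the nodes lie in the plane $x_0=0$, and write the form as
$F_4+x_0F_3+\cdots$ with $F_i\in\bC[x_1,x_2,x_3]$. Then $F_4$ is singular at
the four points, and $F_3$ vanishes there. The latter imposes $4$ conditions.
If no three of the points are collinear, they depend on $11$ parameters and
impose $12$ conditions on $F_4$. If exactly three are collinear, they depend on
$10$ parameters and impose $11$ conditions on $F_4$. Both cases give dimension
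at most $30$. A quartic which is singular at four collinear points is singular
along their line.
\end{proof}

For $F\in\Sigma$, let $V_F$ be the blow-up of the four nodes of the double
solid $y^2=F$. It is a rationally connected projective threefold.

\begin{lemma}\label{lm:prym}
For general $F\in\Sigma^\circ$, the intermediate Jacobian $J(V_F)$ has an
indecomposable factor of dimension $6$ which is not a Jacobian.
\end{lemma}

\begin{proof}
Put the nodes at the coordinate points and write
$F=x_0^2f_2+2x_0f_3+f_4$ with $f_i\in\bC[x_1,x_2,x_3]$. The forms $f_i$ are
general subject to the conditions that $f_3$ vanishes and $f_4$ is singular at
the three coordinate points of $\bP^2$. The projection to $\bP^2$ makes $V_F$
birational to a conic bundle with Brauer class $(f_2,\delta)$, where
$\delta=f_3^2-f_2f_4$.

Let $D$ consist of the six points $f_2=f_3=0$. By Bertini's theorem the sextic
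$\delta=0$ is smooth away from $D$ and the coordinate points. It is smooth at
$D$, because $f_4\ne0$ there, and it has nodes at the coordinate points. A
nodal sextic with only three nodes is irreducible. Its normalization $N$ has
genus $7$.

On the blow-up of $\bP^2$ at the three nodes, the Brauer class can ramify only
along $N$. Indeed, $\delta$ is a square modulo $f_2$, and it has even order
along the exceptional curves. The residue along $N$ is the cover defined by
$\sqrt{f_2}$. It is \'etale, because $f_2$ cuts out $2D$ on $N$. If it were
disconnected, we would have $D\in|\cO_N(1)|$. But the conics through the three
nodes form a vector space of dimension $3$, so $h^0(\cO_N(1))=3$ by
Riemann--Roch. Then $D$ would lie on a line, whereas it lies on a smooth conic.
By Fact \ref{fc:ppav} (4), $V_F$ is birational to a threefold whose
intermediate Jacobian is a Prym variety $(A,\Xi)$ of dimension $6$ attached to
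$N$.

The projections from the nodes are maps $N\to\bP^1$ of degree $4$, and any two
of them generate the function field of $N$. Suppose that $N$ has a map $h$ of
degree $d$ onto a curve of genus $g'$, where $(d,g')$ is $(2,0)$, $(3,0)$ or
$(2,1)$. One of the projections does not factor through $h$. As $d$ is prime,
the Castelnuovo--Severi inequality gives $7\le dg'+3(d-1)\le6$, which is
absurd. So $\dim\Sing\Xi\le1$ by Fact \ref{fc:ppav} (3). This dimension would
be $4$ for a product and at least $2$ for a Jacobian. Hence $(A,\Xi)$ is
indecomposable and is not a Jacobian, and it is a factor of $J(V_F)$ by Fact
\ref{fc:ppav} (1).
\end{proof}

\subsection{The family}

\begin{proposition}\label{pr:family}
Let $\Sigma'\subset\Sigma^\circ$ be a dense open subset. There is a smooth
proper morphism of algebraic spaces $\cX\to T$ to a pointed smooth curve with
the following properties. The fiber $X_0$ is isomorphic to $X$. For $t\ne0$,
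the fiber $X_t$ is a small resolution of a double solid $y^2=F_t$ with
$F_t\in\Sigma'$.
\end{proposition}

\begin{proof}
We let the quartic degenerate to the double quadric, and then modify the
central fiber.

\smallskip
\emph{Step 1: a degeneration.}
Let $q$ be an equation of $Q$. Fix a line $\ell$ in its ruling which meets $C$
transversally. The curve $C\cup\ell$ has four nodes, and it is cut out on $Q$
by a quartic form $g_0$. Consider the $\bP^1$-bundle $\bP(\cO\oplus\cO(2))$
over $\bP^3$, with fiber coordinates $(u:w)$ such that $w/u$ has degree $2$.
For $s\in\bC$ and a quartic form $g$, consider the hypersurface
\begin{equation}\label{eq:family}
 Y_{s,g}\colon\quad sw^2+quw+gu^2=0.
\end{equation}
For $s\ne0$ it is the double solid branched along $q^2-4sg$. On the other hand
$Y_{0,g_0}=A\cup M$, where
\[
 A=\{u=0\}\simeq\bP^3,\qquad M=\{qw+g_0u=0\}.
\]
Here $M$ is the blow-up of $\bP^3$ along $C\cup\ell$. The two components meet
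transversally along a copy of $Q$, which in $M$ is the strict transform of $Q$.
The singularities of $M$ are four nodes $p_1,\dots,p_4$. They lie over
$C\cap\ell$, in the chart $u=1$.

We apply the Morse lemma with parameters. \'Etale locally near $(0,g_0)$, a
local equation of \eqref{eq:family} has a non-degenerate critical point near
each $p_i$, with critical value $c_i(s,g)$. The differential of $c_i$ at
$(0,g_0)$ is $(s',g')\mapsto(s'w^2+g')(p_i)$. Four distinct points impose
independent conditions on quartics, so $ds,dc_1,\dots,dc_4$ are linearly
independent. Hence $W=\{c_1=\dots=c_4=0\}$ is smooth of dimension $32$ at
$(0,g_0)$, and $s$ is part of a coordinate system on it.

Over $W$, the total space of \eqref{eq:family} is \'etale locally the product
of $W$ and a node along each of four sections. It is smooth at all other
points of $Y_{0,g_0}$: along $A\cap M$, the derivative of the equation with
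respect to $s$ does not vanish. By properness and generic smoothness, the
general fiber over $W$ has exactly four nodes. The map
$(s,g)\mapsto q^2-4sg$ has fibers of dimension at most one on $\{s\ne0\}$. So,
by Lemma \ref{lm:dimension}, it sends a general point of $W$ into $\Sigma'$.

Choose a general smooth curve $T\subset W$ through $(0,g_0)$ on which $s$ is a
local coordinate, and let $\cY\to T$ be the resulting family. After shrinking
$T$, the fibers over $T\setminus\{0\}$ are double solids with branch quartics
in $\Sigma'$, and $\cY$ is smooth away from the four sections.

\smallskip
\emph{Step 2: resolving the nodes.}
Let $M'$ be the blow-up of $\tX$ along the strict transform of $\ell$. Near a
point of $C\cap\ell$, the ideals of $C$, $\ell$ and $C\cup\ell$ are $(z,x)$,
$(z,y)$ and $(z,xy)$ in suitable coordinates. From this one sees that $M'$ maps
to $M$ and is a small resolution of it.

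Blow up the four sections in $\cY$. After shrinking $T$, each exceptional
divisor is $T\times\bP^1\times\bP^1$, with normal bundle of bidegree
$(-1,-1)$ on the fibers over $T$. Contract one ruling of each by Fact
\ref{fc:contraction}, choosing the ruling that reproduces $M'$ over $0$. We
obtain a smooth algebraic space $\cY'$, proper over $T$. Its central fiber is
the normal crossing divisor $M'+A$, and its other fibers are small resolutions
of those of $\cY$. The remaining steps change only the central fiber.

\smallskip
\emph{Step 3: a flop.}
Let $R\subset M'$ be the exceptional divisor of $M'\to\tX$, and let $e$ be a
fiber of $R\to\ell$. The surface $R$ meets $A$ transversally along a section,
which is the line $\ell\subset Q\subset A$. Both $N_{R/M'}$ and
$N_{M'/\cY'}=\cO(-A)|_{M'}$ have degree $-1$ on $e$. Hence $N_{R/\cY'}$ is the
tensor product of $\cO(-A)|_R$ and the pull-back of a bundle of rank two on
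$\ell$. Let $R'\to\ell$ be the projectivization of this bundle.

Blow up $R$ in $\cY'$. The exceptional divisor is $G=R\times_\ell R'$, and its
normal bundle has degree $-1$ on the fibers of $G\to R'$. The strict transform
of $A$ is the blow-up $A'$ of $\bP^3$ along $\ell$. It meets $G$ in a section
of $G\to R'$. The strict transform of $M'$ is isomorphic to $M'$. It meets $G$
in the preimage of the section of $R'\to\ell$ defined by
$N_{R/M'}\subset N_{R/\cY'}$.

Now contract $G$ onto $R'$ and call the result $\cY''$. By Lemma
\ref{lm:image}, $A'$ maps isomorphically onto its image, while the image of
$M'$ is obtained by contracting $R$ onto $\ell$ and so is $\tX$. The central
fiber of $\cY''$ is therefore $\tX+A'$. The intersection $\tX\cap A'$ is a
Cartier divisor in each of the two smooth components. Away from a curve, it
coincides with the former double locus. So it is $\widetilde Q$ in $\tX$ and
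the strict transform $Q'$ of $Q$ in $A'$, and these are identified by the
identity of $Q$.

\smallskip
\emph{Step 4: a divisorial contraction.}
The pencil of planes through $\ell$ makes $A'$ a $\bP^2$-bundle over $\bP^1$.
Each such plane meets $Q$ in $\ell$ and a line of the ruling $m$. So $Q'$ is a
hyperplane subbundle of $A'$ whose fibers are the lines $m$. The normal bundle
$N_{A'/\cY''}=\cO_{A'}(-Q')$ restricts to $\cO(-1)$ on the planes. Contract
$A'$ onto $\bP^1$ and call the result $\cX$. It is smooth, and proper over $T$.

The central fiber of $\cX$ is the image of $\tX$, with multiplicity one. By
Lemma \ref{lm:image} (1) it is smooth and is obtained from $\tX$ by contracting
the lines $m$ of $\widetilde Q$. So it is $X$, and $\cX\to T$ is smooth.
\end{proof}

\section{Non-representability}\label{sc:proof}

We regard $\D(X)$ as an admissible subcategory of $\D(\tX)$ by means of
$\pi^*$. Orlov's blow-up formula \cite{Orl92} is \'etale local on the base and
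so applies to $\pi$. It gives
\begin{equation}\label{eq:blowup}
 \D(\tX)=\langle\D(\Gamma),\D(X)\rangle=\langle E_1,E_2,\D(X)\rangle
\end{equation}
with $E_1,E_2$ exceptional. For an admissible subcategory $\cA\subset\D(X)$,
the space $H^{\odd}(\cA)$ is computed in $\tX$.

\begin{lemma}\label{lm:one_component}
In every SOD $\D(\tX)=\langle\cA_1,\dots,\cA_r\rangle$ exactly one component
has non-zero odd cohomology, and for this component
$H^{\odd}(\cA_i)=H^3(\tX,\bQ)$.
\end{lemma}

\begin{proof}
By the blow-up formula for $\tX\to\bP^3$, the Chern character identifies the
topological $K$-group $K^1(\tX)\simeq K^1(C)$ with $H^3(\tX,\bZ)$. By Fact
\ref{fc:cohomology}, the SOD decomposes $H^3(\tX,\bZ)$ into a direct sum of
integral Hodge structures, and this decomposition is semiorthogonal for the cup
product. The cup product is skew-symmetric, so the decomposition is orthogonal.
Since $J(\tX)\simeq J(C)$ is indecomposable, only one summand is non-zero.
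\end{proof}

\begin{theorem}\label{th:main}
Every admissible subcategory $\cA\subset\D(X)$ with $H^{\odd}(\cA)\ne0$ has
geometric dimension $3$. Every SOD of $\D(X)$ has exactly one such component.
\end{theorem}

\begin{proof}
The second assertion follows from Lemma \ref{lm:one_component} and
\eqref{eq:blowup}, since exceptional objects contribute no odd cohomology.

Let $\cA$ be as in the first assertion. It is admissible in $\D(\tX)$, so
$\gdim\cA\le3$. Assume for a contradiction that $\gdim\cA\le2$. By Lemma
\ref{lm:one_component} we have $\dim H^{\odd}(\cA)=12$. By Proposition
\ref{pr:surface}, applied to $\tX$, and by Remark \ref{rm:blowup}, the
subcategory $\cA\subset\D(X)$ has a non-degenerate $1$-spherical object.

Take the family $\cX\to T$ of Proposition \ref{pr:family}, with $\Sigma'$
chosen so that Lemma \ref{lm:prym} holds on it. By Proposition
\ref{pr:deform}, there is a point $t\ne0$ such that some admissible subcategory
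of $\D(X_t)$ has a non-degenerate $1$-spherical object. The blow-up of $X_t$
along its four exceptional curves is the projective threefold $V=V_{F_t}$. By
Remark \ref{rm:blowup} and Proposition \ref{pr:jacobian}, $J(V)$ has the
Jacobian of a curve of positive genus as a factor.

On the other hand, $b_3(V)=b_3(X_t)=b_3(X)=12$ by \eqref{eq:H3}. So
$\dim J(V)=6$, and Lemma \ref{lm:prym} shows that $J(V)$ is indecomposable and
is not a Jacobian. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:no_curve}]
Compose such a functor with $\pi^*$. By Orlov's representability theorem
(see \cite[Theorem 5.14]{Huy06}), the composition is a Fourier--Mukai functor.
Its image is an admissible subcategory of $\D(X)$ of geometric dimension at
most one, with odd cohomology $H^1(B,\bQ)\ne0$. This contradicts Theorem
\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:projective}]
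The first SOD is the blow-up formula for $\tX\to\bP^3$, and the second is
\eqref{eq:blowup}. Apply Lemma \ref{lm:one_component} and Theorem
\ref{th:main}.
\end{proof}

\begin{remark}\label{rm:enhancement}
The failure of representability in codimension two does not depend on the use
of Fourier--Mukai functors in Definition \ref{df:gdim}. By \cite{Oka11}, a
non-zero admissible subcategory of the derived category of a point or a curve
is either generated by an exceptional collection or equal to $\D(B)$ with
$g(B)>0$. The second kind cannot occur in $\D(X)$, even as an abstract
triangulated category, by Corollary \ref{cr:no_curve}. Components of the first
kind cannot exhaust $\D(X)$, because $H^3(X,\bQ)\ne0$.
\end{remark}

\begin{thebibliography}{Stacks}

\bibitem[AK25]{AK25}
V.~Alexeev and A.~Kuznetsov.
Augmentations, reduced ideal point gluings and compact type degenerations of
curves. Preprint, 2025.

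\bibitem[AM67]{AM67}
A.~Andreotti and A.~Mayer.
On period relations for abelian integrals on algebraic curves.
\emph{Ann. Scuola Norm. Sup. Pisa}, 21:189--238, 1967.

\bibitem[Art70]{Art70}
M.~Artin.
Algebraization of formal moduli II. Existence of modifications.
\emph{Ann. of Math.}, 91:88--135, 1970.

\bibitem[AB17]{AB17}
A.~Auel and M.~Bernardara.
Cycles, derived categories, and rationality.
In \emph{Surveys on recent developments in algebraic geometry},
Proc. Sympos. Pure Math. 95, pages 199--266, 2017.

\bibitem[Bea77]{Bea77}
A.~Beauville.
Vari\'et\'es de Prym et jacobiennes interm\'ediaires.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 10:309--391, 1977.

\bibitem[BOR]{BOR}
P.~Belmans, S.~Okawa, and A.~T. Ricolfi.
Moduli spaces of semiorthogonal decompositions in families.
arXiv:2002.03303.

\bibitem[BB12]{BB12}
M.~Bernardara and M.~Bolognesi.
Categorical representability and intermediate Jacobians of Fano threefolds.
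In \emph{Derived categories in algebraic geometry}, EMS Ser. Congr. Rep.,
pages 1--25, 2012.

\bibitem[BB13]{BB13}
M.~Bernardara and M.~Bolognesi.
Derived categories and rationality of conic bundles.
\emph{Compos. Math.}, 149:1789--1817, 2013.

\bibitem[Bri99]{Bri99}
T.~Bridgeland.
Equivalences of triangulated categories and Fourier--Mukai transforms.
\emph{Bull. London Math. Soc.}, 31:25--34, 1999.

\bibitem[CPS19]{CPS19}
I.~Cheltsov, V.~Przyjalkowski, and C.~Shramov.
Which quartic double solids are rational?
\emph{J. Algebraic Geom.}, 28:201--243, 2019.

\bibitem[Cle83]{Cle83}
C.~H. Clemens.
Double solids.
\emph{Adv. Math.}, 47:107--230, 1983.

\bibitem[CG72]{CG72}
C.~H. Clemens and P.~A. Griffiths.
The intermediate Jacobian of the cubic threefold.
\emph{Ann. of Math.}, 95:281--356, 1972.

\bibitem[FN71]{FN71}
A.~Fujiki and S.~Nakano.
Supplement to ``On the inverse of monoidal transformation''.
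\emph{Publ. Res. Inst. Math. Sci.}, 7:637--644, 1971/72.

\bibitem[Huy06]{Huy06}
D.~Huybrechts.
\emph{Fourier--Mukai transforms in algebraic geometry}.
Oxford University Press, 2006.

\bibitem[Ina02]{Ina02}
M.~Inaba.
Toward a definition of moduli of complexes of coherent sheaves on a projective
scheme.
\emph{J. Math. Kyoto Univ.}, 42:317--329, 2002.

\bibitem[KO15]{KO15}
K.~Kawatani and S.~Okawa.
Nonexistence of semiorthogonal decompositions and sections of the canonical
bundle. arXiv:1508.00682.

\bibitem[Kol91]{Kol91}
J.~Koll\'ar.
Flips, flops, minimal models, etc.
\emph{Surveys in Differential Geometry}, 1:113--199, 1991.

\bibitem[KK92]{KK92}
B.~Kreussler and H.~Kurke.
Twistor spaces over the connected sum of 3 projective planes.
\emph{Compositio Math.}, 82:25--55, 1992.

\bibitem[Kuz09]{Kuz09}
A.~Kuznetsov.
Hochschild homology and semiorthogonal decompositions.
arXiv:0904.4330.

\bibitem[Kuz11]{Kuz11}
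A.~Kuznetsov.
Base change for semiorthogonal decompositions.
\emph{Compos. Math.}, 147:852--876, 2011.

\bibitem[Kuz13]{Kuz13}
A.~Kuznetsov.
A simple counterexample to the Jordan--H\"older property for derived
categories. arXiv:1304.0903.

\bibitem[Kuz16]{Kuz16}
A.~Kuznetsov.
Derived categories view on rationality problems.
In \emph{Rationality problems in algebraic geometry},
Lecture Notes in Math. 2172, pages 67--104, 2016.

\bibitem[Lie06]{Lie06}
M.~Lieblich.
Moduli of complexes on a proper morphism.
\emph{J. Algebraic Geom.}, 15:175--206, 2006.

\bibitem[LZZ26]{LZZ26}
X.~Lin, N.~Zhang, and S.~Zhang.
Stably irrational varieties with full exceptional collections.
arXiv:2612.20802.

\bibitem[Mum74]{Mum74}
D.~Mumford.
Prym varieties I.
In \emph{Contributions to analysis}, pages 325--350. Academic Press, 1974.

\bibitem[Oka11]{Oka11}
S.~Okawa.
Semi-orthogonal decomposability of the derived category of a curve.
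\emph{Adv. Math.}, 228:2869--2873, 2011.

\bibitem[Orl92]{Orl92}
D.~Orlov.
Projective bundles, monoidal transformations, and derived categories of
coherent sheaves.
\emph{Izv. Ross. Akad. Nauk Ser. Mat.}, 56:852--862, 1992.

\bibitem[Per22]{Per22}
A.~Perry.
The integral Hodge conjecture for two-dimensional Calabi--Yau categories.
\emph{Compos. Math.}, 158:287--333, 2022.

\bibitem[Pir23]{Pir23}
D.~Pirozhkov.
Stably semiorthogonally indecomposable varieties.
\emph{\'Epijournal G\'eom. Alg\'ebrique}, 7, 2023.

\bibitem[Pro18]{Pro18}
Yu.~G. Prokhorov.
The rationality problem for conic bundles.
\emph{Russian Math. Surveys}, 73:375--456, 2018.

\bibitem[Sar82]{Sar82}
V.~G. Sarkisov.
On conic bundle structures.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 46:371--408, 1982.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors.
\emph{The Stacks Project}. https://stacks.math.columbia.edu.

\bibitem[TV07]{T```
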